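\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{anitem}[subsubsection]{}
\newtheorem{blank}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\s}{\mathscr}
\newcommand{\pa}{\mathbf}
\newcommand{\Qlb}{\overline{\mathbb Q}_{\ell}}
\newcommand{\Qlp}{\overline{\mathbb Q}_{\ell'}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\pH}{{}^p\!\mathscr H}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\pr}{\mathrm{pr}}
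\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Independence of $\ell$ in each degree:\\ reduction to the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that over a finite field, every complex built from pure perverse sheaves by the six operations is a shifted restriction of a single pure perverse sheaf, compatibly with change of $\ell$. We deduce that the conjectural independence of $\ell$ of the individual cohomology sheaves, ordinary or perverse, under all operations, is equivalent to its degree zero case for the one morphism $\A^2\hookrightarrow\PP^2$. For coefficients of geometric origin, it is equivalent to the independence of $\ell$ of Betti numbers.
\end{abstract}

\section{Introduction}

Let $f:X\to Y$ be a morphism of varieties over a finite field of characteristic $p$, with $X$ smooth, and let $\{L_i\}$ be a compatible system of irreducible lisse sheaves on $X$. Gabber \cite{Fuj} showed that the alternating sums $\sum_n(-1)^n[R^nf_*L_i]$ are again compatible. This is expected to hold for each $n$ separately, and for the other operations; the conjecture is formulated in the introduction of \cite{Sun}. It contains the old question of whether the $\ell$-adic Betti numbers of a variety are independent of $\ell$ \cite{Kat1}.

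Two general cases are known. Deligne \cite[Th\'eor\`eme 9.8]{Del1} treated open immersions of smooth curves. Sun \cite[Theorem 3.2]{Sun} treated proper morphisms, with perverse cohomology in place of ordinary cohomology. In Sun's proof the direct image is pure, so its cohomological degrees can be told apart by their weights. A general direct image is only mixed. Our first result is that it can nevertheless be recovered from a pure object.

\begin{thm}\label{TA}
Let $K$ be a complex on a variety $X\subset\PP^n$, obtained from pure perverse sheaves by shifts and the six operations. Then
\[
K\simeq Q|_{X\times\{0\}}[m]
\]
for some integers $m,N$ and some pure perverse sheaf $Q$ on $\PP^n\times\A^N$. If $K'$ is obtained in the same way from compatible $\ell'$-adic pure perverse sheaves, then $Q$ and $Q'$ can be chosen compatible, with the same $m$ and $N$.
\end{thm}

We then reduce the stalks of pure perverse sheaves to dimension two, using one Lefschetz theorem on each side of the Fourier transform. Let $J:\A^2\hookrightarrow\PP^2$ be the standard inclusion over $\F_p$, and let $J_*$ be the underived direct image. The main result, Theorem \ref{T-main}, contains the following.

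\begin{thm}\label{TB}
The following statements are equivalent.

\emph{(1)} The functor $J_*$ preserves compatibility of irreducible lisse sheaves.

\emph{(2)} Sun's theorem holds for all morphisms, proper or not, with pure perverse sheaves as coefficients.

\emph{(3)} Every composite of the six operations, applied to compatible pure perverse sheaves, has compatible ordinary and perverse cohomology sheaves in each degree.
\end{thm}

Statement (1) involves no higher cohomology. It compares the invariants of local monodromy groups, and for a given pair of sheaves it can fail at only finitely many points. We do not prove it, so the conjecture itself remains open. For sheaves of geometric origin we determine its exact strength.

\begin{thm}\label{TC}
The following statements are equivalent.

\emph{(a)} For every variety $X$ over $\overline{\F}_p$ and every $n$, the dimension of $H^n_c(X,\Q_\ell)$ is independent of $\ell\ne p$.

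\emph{(b)} If $L$ and $L'$ are compatible irreducible lisse sheaves on $\A^2$, with $L$ of geometric origin, then the stalks of $J_*L$ and $J_*L'$ have the same dimension at every point.

\emph{(c)} Statement \emph{(3)} holds for pure perverse sheaves of geometric origin.
\end{thm}

In particular, (a) implies the independence of $\ell$ of the Frobenius polynomials on each ordinary cohomology group and on each local intersection cohomology group. It also implies Deligne's conjecture on companions over normal varieties, for sheaves of geometric origin (Corollary \ref{C-final}). That conjecture is Drinfeld's theorem \cite{Dri} in the smooth case; for the normal case see \cite{DAd}.

The closest earlier work is that of van Dobben de Bruyn \cite{vDdB}, who proved that (a) is equivalent to the independence of $\ell$ of homological equivalence. His theorem concerns constant coefficients and compact supports, and he notes that its proof does not apply to ordinary cohomology. We use it in Section \ref{S-geom}. Theorem \ref{TA} rests on Beilinson's construction of nearby cycles \cite{Bei}. Behind it is the familiar fact that semistable nearby cycles, restricted to a branch, give a direct image from an open subset (see \cite[\S3.3]{Ayo}). The idea of placing mixed objects inside degenerating pure ones appears, in Hodge theory, in \cite{KNU}. Detecting equations by additive characters, and induction by affine hyperplane sections, are used for instance in \cite{Kat2}.

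\begin{blank}
Here are our conventions and the known results that we use.

\begin{anitem}
From now on a \emph{variety} is a quasi-projective $\F_p$-scheme. The letter $k$ denotes a finite subfield of $\F=\overline{\F}_p$, and $k_m$ its extension of degree $m$. Cohomology groups of $k$-varieties are taken after base change to $\F$ and carry the geometric Frobenius of $k$. All complexes are bounded, constructible and mixed, and $D$ is Verdier duality. Mixedness is harmless: on a smooth variety, an irreducible lisse sheaf is pure up to a constant twist \cite{Laf,Del3}.
\end{anitem}

\begin{anitem}
Fix primes $\ell,\ell'\ne p$, possibly equal, and a field isomorphism $\iota:\Qlb\to\Qlp$. A \emph{pair} $\pa K=(K,K')$ on $X$ consists of a $\Qlb$-complex and a $\Qlp$-complex. Functors and isomorphisms of pairs are understood member by member. The pair is \emph{weakly compatible} if
\[
\iota\Tr(\Fr_x,K)=\Tr(\Fr_x,K')\qquad\text{for all $k$ and all $x\in X(k)$.}
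\]
For sheaves we just say \emph{compatible}. The pair is \emph{strongly compatible} if every $\s H^n\pa K$ is compatible, and \emph{strongly perverse compatible} if every $\pH^n\pa K$ is weakly compatible. By \cite[Proposition 2.7]{Sun}, the last condition means that in each perverse degree the supports coincide and the local systems on them are compatible. In Theorem \ref{TC}, statements (b) and (c) are made for all $(\ell,\ell',\iota)$.
\end{anitem}

\begin{anitem}\label{large}
If the above identity holds for $\Fr_x^m$ for all large $m$, then it holds for all $m\ge1$. Indeed the sequences $(\alpha^m)_{m\ge m_0}$, for $\alpha\ne0$, are linearly independent. Note also that a dense open subset of $\PP^d_k$ has $k_m$-points for all large $m$.
\end{anitem}

\begin{anitem}\label{purity}
A pure perverse sheaf $P$ is semisimple over $\F$. For an open immersion $j$, it is the direct sum of $j_{!*}j^*P$ and a perverse sheaf supported on the complement. The steps $W_w$ of the weight filtration are exact functors on mixed perverse sheaves. See \cite[5.3.8, 5.3.11, 5.3.5]{BBD}.
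\end{anitem}

\begin{anitem}\label{Gabber}
The six operations and $D$ preserve weak compatibility, and so does $j_{!*}$ on pure perverse sheaves \cite[Theorems 2 and 3]{Fuj}.
\end{anitem}

\begin{anitem}\label{companions}
If $(L,L')$ is a compatible pair of lisse sheaves on a smooth connected variety, then the irreducible constituents of $L$ and $L'$ can be matched into compatible pairs, and each member of such a pair determines the other. This follows from \cite{Dri}; see \cite[Lemma 2.5.1, Corollary 2.5.2 and the proof of Proposition 2.7]{Sun}.
\end{anitem}

\begin{anitem}\label{Fourier}
Fix a nontrivial character $\psi:\F_p\to\Qlb^\times$; on the $\ell'$-adic side we use $\iota\psi$. Write $\s L_\psi(g)$ for the Artin--Schreier sheaf of a function $g$. The Fourier transform $\FT$ on $S\times\A^N$, relative to a variety $S$, is an equivalence. It is exact for the perverse $t$-structure and preserves purity, and its inverse is $\FT$ up to a sign change and a Tate twist \cite[\S\S1.2--1.3]{Lau}, \cite[\S2]{KL}. If $\pr$ is the projection to $S$, then
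\[
\FT(K)|_{S\times\{0\}}=R\pr_!K[N].
\]
\end{anitem}

\begin{anitem}\label{Kl}
Let $0\to\Qlb\to\s U_2\to\Qlb(-1)\to0$ be the Kummer extension on $\Gm$ defined by the coordinate, and put $\s U_r=\mathrm{Sym}^{r-1}\s U_2$. Then
\[
\s U_r\subset\s U_{r+1},\quad \s U_r^\vee\simeq\s U_r(r-1),\quad
H^0(\Gm,\s U_r)=\Qlb,\quad H^1(\Gm,\s U_r)=\Qlb(-r).
\]
The Kloosterman sheaf $\Kl_r$ on $\Gm$ is lisse of rank $r$ and pure of weight $r-1$. Its traces are Kloosterman sums up to sign, so it defines a compatible pair. The inertia group at $0$ acts unipotently with one Jordan block, and Frobenius acts trivially on the invariants \cite[Sommes trig., 7.4 and 7.8]{SGA}.

These local properties determine the representation of the decomposition group at $0$: a lift of Frobenius has eigenvalues $1,p,\dots,p^{r-1}$, and the logarithm of monodromy, applied repeatedly to an eigenvector for $p^{r-1}$, produces a basis. Hence \emph{$\Kl_r$ and $\s U_r$ are isomorphic over the generic point of the henselization of $\A^1$ at $0$.}
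\end{anitem}
\end{blank}

\section{Restrictions of pure perverse sheaves}

This section introduces two classes of pairs and shows that they coincide, which proves Theorem \ref{TA}.

\begin{defn}
(i) A \emph{pure pair} is a weakly compatible pair of perverse sheaves which are pure of the same weight.

(ii) The \emph{admissible} pairs form the smallest class which contains the pure pairs on all varieties and is stable under isomorphisms, shifts, Tate twists, and the operations $f^*$, $Rf^!$, $Rf_*$, $Rf_!$, $\otimes$, $R\s Hom$.

(iii) A pair on $X$ is \emph{restricted} if it is isomorphic to $g^*\pa P[m]$ for some morphism of varieties $g:X\to Y$, some pure pair $\pa P$ on $Y$, and some integer $m$.
\end{defn}

\begin{remark}\label{R-pure}
(i) By \ref{Gabber}, \ref{Fourier} and \cite[\S\S4.2, 5.1, 5.4]{BBD}, pure pairs are stable under direct image by closed immersions, suitably shifted smooth pullback, $\boxtimes$, $D$, $j_{!*}$, $\FT$ and its inverse. They are also stable under tensor product with a compatible pair of pure lisse sheaves.

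(ii) Statements about one prime are recovered by taking $\ell'=\ell$, $\iota=\mathrm{id}$ and pairs $(K,K)$.
\end{remark}

Two propositions are needed. The first handles direct images with compact support.

\begin{prop}\label{P-shriek}
Let $\pa K$ be a restricted pair on $X$ and let $f:X\to\PP^n$ be a morphism. There are integers $m,N$ and a pure pair $\pa P$ on $\PP^n\times\A^N$ such that
\[
Rf_!\pa K\simeq R\pr_!\pa P[m]\simeq\FT(\pa P)|_{\PP^n\times\{0\}}[m-N].
\]
\end{prop}

\begin{proof}
We may ignore shifts and Tate twists, so let $\pa K=g^*\pa P_0$ with $\pa P_0$ pure on $Y$. Choose an immersion $a:X\to\PP^b$. Then $(g,f,a)$ identifies $X$ with a closed subscheme of an open subset $V_0$ of $Y\times\PP^n\times\PP^b$. By \cite[Lemme 1.5]{Jou} there is a torsor $\rho:V\to V_0$ under a vector bundle, of rank $d$ say, with $V$ affine.

Let $e:\rho^{-1}(X)\to V$ be the inclusion and $h:V\to\PP^n$ the projection. As $V\to Y$ is smooth, a shift $\pa P_1$ of the pullback of $\pa P_0$ to $V$ is a pure pair. Since $R\rho_!\Qlb=\Qlb(-d)[-2d]$, we have $Rf_!\pa K\simeq Rh_!e_*e^*\pa P_1$ up to shift and twist.

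Let $f_1,\dots,f_c$ be equations of $\rho^{-1}(X)$ in $V$, and let $\pi:V\times\A^c\to V$ be the projection. The pair
\[
\pa P_2=\pi^*\pa P_1[c]\otimes\s L_\psi(t_1f_1+\dots+t_cf_c)
\]
is pure. The complex $R\pi_!\s L_\psi(\sum t_if_i)$ vanishes off $\rho^{-1}(X)$ and equals $\Qlb(-c)[-2c]$ on it. Hence $R\pi_!\pa P_2\simeq e_*e^*\pa P_1(-c)[-c]$.

Finally, choose a closed immersion $V\times\A^c\to\A^N$. Together with $h\pi$ it gives a closed immersion into $\PP^n\times\A^N$. A Tate twist of the direct image of $\pa P_2$ is the required $\pa P$. The second isomorphism is \ref{Fourier}.
\end{proof}

The second proposition handles open immersions. Let $g$ be a section of a line bundle $\s N$ on a variety $X$, and let $j:U\to X$ be the inclusion of the locus $g\ne0$. Let $\pi:T\to X$ be the total space of $\s N^{-1}$, with zero section $z$. Define $G:T\to\A^1$ by $G(x,t)=t\cdot g(x)$. The map $(\pi,G)$ identifies $G^{-1}(\Gm)$ with $U\times\Gm$, and we write
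\[
v:U\times\Gm\hookrightarrow T,\qquad i:G^{-1}(0)\hookrightarrow T
\]
for the complementary immersions. Both $j$ and $v$ are affine, and $z$ factors as $i\circ z_0$.

\begin{prop}\label{P-star}
Let $P$ be a pure perverse sheaf on $U$. For all large $r$,
\[
Rj_*P\simeq z^*v_{!*}(P\boxtimes\Kl_r[1])[-1].
\]
Consequently, $Rj_*$ takes pure pairs to restricted pairs.
\end{prop}

\begin{proof}
For a lisse sheaf $\s E$ on $\Gm$, put $M=P\boxtimes\s E[1]$. Since $v$ is affine, $v_!M$ and $Rv_*M$ are perverse. Define perverse sheaves on $G^{-1}(0)$ by the exact sequence
\[
0\to i_*B(P,\s E)\to v_!M\to Rv_*M\to i_*C(P,\s E)\to0.
\]
The image of the middle arrow is $v_{!*}M$. Applying $i^*$ gives $i^*v_{!*}M\simeq B(P,\s E)[1]$ and an exact triangle
\begin{equation}\label{E-tri}
B(P,\s E)[1]\to i^*Rv_*M\to C(P,\s E)\to.
\end{equation}
Thus $B(P,\s E)=\pH^{-1}(i^*Rv_*M)$. The complex $i^*Rv_*M$ can be computed after base change along $G$ to the henselization of $\A^1$ at $0$. So \ref{Kl} gives $B(P,\Kl_r)\simeq B(P,\s U_r)$, and it remains to show that
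\[
z_0^*B(P,\s U_r)\simeq Rj_*P\qquad\text{for large }r.
\]

By Beilinson \cite[\S2]{Bei} (see also \cite{Rei}), the maps $B(P,\s U_r)\to B(P,\s U_{r+1})$ are isomorphisms for large $r$. The common value $\Psi(P)$ is the perverse sheaf of unipotent nearby cycles of $P\boxtimes\Qlb[1]$ along $G$. Now $D(P\boxtimes\s U_r[1])\simeq(DP\boxtimes\s U_r[1])(r)$, and duality exchanges kernels and cokernels. Therefore, for large $r$,
\[
C(P,\s U_r)\simeq\Theta(-r),\qquad\text{where }\Theta=D\Psi(DP)\text{ is independent of }r.
\]

Next put $E_r=Rv_*(P\boxtimes\s U_r[1])$. We claim that the natural map $R\pi_*E_r\to z^*E_r$ is an isomorphism. As $\s U_r$ is a successive extension of Tate twists of $\Qlb$, we may take $r=1$. The claim is local on $X$, so we may assume $T=X\times\A^1$. Then $E_1=Rj_*P\boxtimes Rw_*\Qlb[1]$ by the K\"unneth formula, where $w:\Gm\to\A^1$ is the inclusion. The claim follows because $R\Gamma(\Gm,\Qlb)\to(Rw_*\Qlb)_0$ is an isomorphism.

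It follows that $z^*E_r\simeq Rj_*P\otimes R\Gamma(\Gm,\s U_r)[1]$. Since $Rj_*P$ is perverse, the only perverse cohomology sheaves of this complex are
\[
\pH^{-1}(z^*E_r)=Rj_*P,\qquad\pH^0(z^*E_r)=Rj_*P(-r).
\]
On the other hand, for large $r$ the triangle (\ref{E-tri}) pulls back to
\begin{equation}\label{E-tri2}
z_0^*\Psi(P)[1]\to z^*E_r\to z_0^*\Theta(-r)\to.
\end{equation}
Choose $b$ such that the perverse cohomology sheaves of the three fixed complexes $z_0^*\Psi(P)$, $z_0^*\Theta$ and $Rj_*P$ have weights in $[-b,b]$. If $r>b$, their twists by $(-r)$ have weights $>b$. Apply the exact functor $W_b$ to the long exact sequence of perverse cohomology of (\ref{E-tri2}). This gives
\[
\pH^{n+1}(z_0^*\Psi(P))\simeq W_b\,\pH^n(z^*E_r),
\]
which is $Rj_*P$ for $n=-1$ and zero otherwise. So $z_0^*\Psi(P)\simeq Rj_*P$, as required.

For the last assertion, take $r$ large enough for both members of the pair, and use Remark \ref{R-pure} (i).
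\end{proof}

\begin{thm}\label{T-restricted}
A pair is admissible if and only if it is restricted. If $\pa K$ is such a pair on $X\subset\PP^n$, then $\pa K\simeq\pa Q|_{X\times\{0\}}[m]$ for some $m,N$ and some pure pair $\pa Q$ on $\PP^n\times\A^N$.
\end{thm}

\begin{proof}
Restricted pairs are admissible, and pure pairs are restricted. So we must show that restricted pairs are stable under the operations. This is clear for shifts, twists and $f^*$. For $\otimes$ it follows from $g_1^*\pa P_1\otimes g_2^*\pa P_2=(g_1,g_2)^*(\pa P_1\boxtimes\pa P_2)$. For $f:X\to Y$ and an immersion $u:Y\to\PP^n$ we have $Rf_!=u^*R(uf)_!$, so Proposition \ref{P-shriek} gives stability under $Rf_!$. The case $f=\mathrm{id}$ gives the last assertion of the theorem.

Now let $\pa K$ be restricted on $X$ and let $u:X\to\PP^n$ be an immersion. Write $u_!\pa K\simeq R\pr_!\pa P[m]$ as in Proposition \ref{P-shriek}. Factor $\pr$ as the inclusion $j:\PP^n\times\A^N\to\PP^n\times\PP^N$ followed by the proper projection $\overline{\pr}$. Then
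\[
D\pa K\simeq u^*D(u_!\pa K)\simeq u^*R\overline{\pr}_!\,Rj_*D\pa P[-m].
\]
This is restricted, by Proposition \ref{P-star} and what we have just shown. The remaining operations are $Rf_*=DRf_!D$, $Rf^!=Df^*D$ and $R\s Hom(-,-)=D(-\otimes D-)$.
\end{proof}

\section{The main result}

We need two versions of the argument, one for Frobenius polynomials and one for dimensions.

\begin{defn}\label{D-agree}
A pair of sheaves \emph{agrees} at a closed point $x$ \emph{in the first sense} if $\iota$ matches the polynomials $\det(1-t\,\Fr_x)$ on the two stalks, and \emph{in the second sense} if the two stalks have the same dimension. Lemma \ref{L-plane} and Proposition \ref{P-red} hold in either sense, used consistently. Their hypothesis is:
\begin{quote}
(P) For every compatible pair $\pa L$ of irreducible lisse sheaves on $\A^2_{\F_p}$, the pair $J_*\pa L$ agrees at every closed point.
\end{quote}
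\end{defn}

\begin{lemma}\label{L-plane}
Assume \emph{(P)}. Let $j:U\to X=\PP^2_k$ be a dense open immersion, and let $\pa L$ be a compatible pair of pure lisse sheaves on $U$. Then $j_*\pa L$ agrees at every closed point.
\end{lemma}

\begin{proof}
Call a closed point \emph{bad} if $j_*\pa L$ does not agree there. The pair $j_{!*}(\pa L[2])$ is weakly compatible. Its $\s H^{-2}$ is $j_*\pa L$, its $\s H^{-1}$ has finite support, and its other cohomology sheaves vanish. So the set $\Sigma$ of bad points is finite. Suppose that it contains a point $x$.

We first make $x$ the only bad point. Choose a squarefree form $F$ of positive degree which vanishes on $\Sigma-\{x\}$, but neither at $x$ nor identically on any curve in $X-U$. Let $C$ be its zero locus, and let $F_1$ be an irreducible form of the same degree, not proportional to $F$. Replace $U$ by $U-C$ and $\pa L$ by $\pa L\otimes\s L_\psi(F_1/F)$. Off $C$, this tensors $j_*\pa L$ with a compatible lisse pair of rank one, which does not change the bad points. The function $F_1/F$ has a simple pole along each component of $C$, so inertia there acts on the new sheaves through a nontrivial character. Hence both direct images vanish at all points of $C$. Now $\Sigma=\{x\}$.

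By Kedlaya \cite[Theorem 1]{Ked}, there is a finite morphism $f:X\to\PP^2_{\F_p}$ which is \'etale over $\A^2$ and maps $X-U$ into the line at infinity. Let $\pa M$ be the direct image on $\A^2$ of $\pa L|_{f^{-1}(\A^2)}$. It is a compatible pair of pure lisse sheaves, and $J_*\pa M=f_*j_*\pa L$ because $U$ is normal. For $y=f(x)$ we have
\[
\det(1-t\,\Fr_y,J_*M)=\prod_{x'\mapsto y}\det\big(1-t^{[k(x'):k(y)]}\Fr_{x'},j_*L\big),
\]
and likewise for $M'$. Exactly one of the points $x'$ is bad, so $J_*\pa M$ does not agree at $y$.

Jordan--H\"older filtrations of $M$ and $M'$ split over $\F$ by \ref{purity}, so $J_*$ is exact on them. By \ref{companions} and (P), the pair $J_*\pa M$ agrees at $y$. This is a contradiction.
\end{proof}

In the next lemma, ``general'' means belonging to a suitable dense open subset of the parameter space. The hyperplane may be defined over a finite extension of $k$, to which we then pass.

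\begin{lemma}\label{L-general}
Let $N\ge2$. Consider either $Y=\PP^N_k$ with the family of all hyperplanes, or $Y=\A^N_k-\{0\}$ with the family of hyperplanes through the origin. Let $K$ be a complex on $Y$. For a general hyperplane $\Pi$, with inclusion $i:\Pi\cap Y\to Y$, we have
\[
Ri^!K\simeq i^*K(-1)[-2].
\]
If $K$ is perverse and pure of weight $w$ on an open subset $U$, then $i^*K[-1]$ is perverse and pure of weight $w-1$ on $\Pi\cap U$.
\end{lemma}

\begin{proof}
Let $B$ be the parameter space, of dimension $d$, and let $Z\subset Y\times B$ be the incidence variety. The projection $q:Z\to Y$ is smooth of relative dimension $d-1$. By generic base change (\cite[Th.\ finitude, \S2]{SGA}, \cite[\S1.1]{KL}), the dual of $q^*K$ relative to $B$ commutes with restriction to a general fiber $e:Z_\Pi\to Z$. This says that $e^*D(q^*K)\simeq D(e^*q^*K)(d)[2d]$. Dualizing, $Re^!q^*K\simeq e^*q^*K(-d)[-2d]$. The formula follows, since $i=qe$ and $Rq^!=q^*(d-1)[2d-2]$.

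Over $U$, the complex $i^*K[-1]$ lies in perverse degrees $\ge0$ and has weights $\le w-1$. The isomorphic complex $Ri^!K(1)[1]$ lies in perverse degrees $\le0$ and has weights $\ge w-1$. See \cite[4.1.10 and 5.1.14]{BBD}.
\end{proof}

\begin{prop}\label{P-Lef}
Let $N\ge2$ and let $\pa Q$ be a pure pair on $\A^N_k$. For every large $m$ there are pure pairs $\pa Q^-$ and $\pa Q^+$ on $\A^{N-1}_{k_m}$ such that, over $k_m$,
\begin{align*}
\s H^a(\pa Q)_0&\simeq\s H^{a+1}(\pa Q^-)_0&&\text{for }a\le-3,\\
\s H^a(\pa Q)_0&\simeq\s H^{a}(\pa Q^+)_0&&\text{for }a\ge2-N.
\end{align*}
\end{prop}

\begin{proof}
By \ref{large}, general hyperplanes exist over $k_m$ for all large $m$.

Take a general hyperplane $\Pi$ through the origin. Let $w:\Pi-\{0\}\to\Pi$ and $o:\{0\}\to\Pi$ be the inclusions. The pair $\pa R=\pa Q|_\Pi[-1]$ lies in perverse degrees $\ge0$, and $w^*\pa R$ is a pure pair by Lemma \ref{L-general}. Put $\pa Q^-=w_{!*}w^*\pa R$. For any complex $E$ on $\Pi$ in perverse degrees $\ge0$, the complex $Ro^!E$ lies in degrees $\ge0$. Hence
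\[
\s H^b(E)_0\simeq\s H^b(Rw_*w^*E)_0\qquad\text{for }b\le-2.
\]
Apply this with $b=a+1$ to $\pa R$ and $\pa Q^-$, which coincide off the origin. We obtain the first isomorphism.

For the second, write $\pa Q=\FT(\pa P)$ with $\pa P$ a pure pair. Then $\s H^a(\pa Q)_0=H^{a+N}_c(\A^N,\pa P)$. Let $j:\A^N\to\PP^N$ be the inclusion, so that $j_!\pa P$ is perverse, and let $i:\Pi\to\PP^N$ be a general hyperplane. By Artin vanishing, $H^n(\PP^N-\Pi,j_!\pa P)=0$ for $n>0$. For $n\ge2$ we therefore get, using Lemma \ref{L-general},
\[
H^n_c(\A^N,\pa P)\simeq H^n(\Pi,Ri^!j_!\pa P)\simeq H^{n-1}_c(\Pi\cap\A^N,\pa P_\Pi).
\]
Here $\pa P_\Pi=\pa P|_{\Pi\cap\A^N}(-1)[-1]$ is a pure pair on $\Pi\cap\A^N\simeq\A^{N-1}$. Take $\pa Q^+=\FT(\pa P_\Pi)$ and $n=a+N$.
\end{proof}

\begin{prop}\label{P-red}
Assume \emph{(P)}. Then every cohomology sheaf of an admissible pair agrees at every closed point.
\end{prop}

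\begin{proof}
Apply Theorem \ref{T-restricted}, pass to the residue field of the point, and choose an affine chart centered there. It then suffices to show that $\s H^a(\pa Q)$ agrees at the origin, for all $k,N,a$ and all pure pairs $\pa Q$ on $\A^N_k$. Only the degrees $-N\le a\le0$ occur. Since $\pa Q$ is weakly compatible, agreement in all degrees but one implies agreement in the remaining degree. We use induction on $N$, the case $N=0$ being clear.

Let $N=1$, and let $w$ be the inclusion of $\A^1-\{0\}$. The stalk at $0$ of the weakly compatible pair $w_{!*}w^*\pa Q$ lies in degree $-1$. By \ref{purity} it is $\s H^{-1}(\pa Q)_0$. This settles $a=-1$, and hence $a=0$.

For $N\ge2$, the degrees $a\le-3$ and $a\ge2-N$ are settled by Proposition \ref{P-Lef}, the induction hypothesis and \ref{large}. If $N\ge3$, this covers every degree except possibly $a=-2$, and we are done.

If $N=2$, the degrees $-2$ and $-1$ remain. Choose a dense open $j:U\to\A^2$ on which $\pa Q=\pa L[2]$ with $\pa L$ lisse. By \ref{purity}, $\pa Q$ is the sum of $j_{!*}(\pa L[2])$ and a perverse pair supported in dimension $\le1$. So $\s H^{-2}(\pa Q)=j_*\pa L$, which agrees at the origin by Lemma \ref{L-plane}. The degree $-1$ follows.
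\end{proof}

It remains to pass from ordinary to perverse cohomology. Let $\s A$ be the sheaf $\bigoplus_{c\in\F_p^\times}\s L_\psi(ct)$ on $\A^1$.

\begin{lemma}\label{L-perv}
Consider a class of pairs which is stable under $f^*$, $Rf_!$, and tensor product with pullbacks of $\s A$. If all its members are strongly compatible, then all are strongly perverse compatible.
\end{lemma}

\begin{proof}
Let $\pa K$ be a member on $X$ and let $x\in X(k)$. Base change to $k$, restrict to an affine neighborhood of $x$, and push forward by a closed immersion. These functors are $t$-exact, so we may assume $X=\A^N_k$ and $x=0$.

For $I\subset\{1,\dots,N\}$, let $j_I$ be the inclusion of $U_I=\{\prod_{i\in I}x_i\ne0\}$. Let $\mu:\A^N\times\A^N\to\A^1$ be the standard pairing, and put
\[
\Phi_I(K)=R\pr_{2!}(\pr_1^*j_{I!}j_I^*K\otimes\mu^*\s A).
\]
The functor $\Phi_I[N]$ is $t$-exact, since $j_I$ is affine and Fourier transforms are $t$-exact. So there is a dense open $B\subset\A^N$ on which all the $\Phi_I(\pH^n\pa K)$ are concentrated in degree $0$. On $B$ we then have $\s H^n\Phi_I(\pa K)\simeq\Phi_I(\pH^n\pa K)$. For $\lambda\in B(k_m)$, the trace formula gives
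\[
\Tr(\Fr_\lambda,\s H^n\Phi_I(K))=\sum_{y\in U_I(k_m)}\Tr(\Fr_y,\pH^nK)\,\Tr(\Fr_{\mu(y,\lambda)},\s A).
\]
Multiply by $(-1)^{|I|}$ and sum over $I$. Only $y=0$ survives, and
\[
(p-1)\Tr(\Fr_x^m,\pH^nK)=\sum_I(-1)^{|I|}\Tr(\Fr_\lambda,\s H^n\Phi_I(K)).
\]
The same holds for $K'$. The right sides correspond under $\iota$, because the $\Phi_I(\pa K)$ belong to the class. Conclude by \ref{large}.
\end{proof}

\begin{thm}\label{T-main}
For fixed $(\ell,\ell',\iota)$, the following are equivalent.

\emph{(i)} For every compatible pair $\pa L$ of irreducible lisse sheaves on $\A^2_{\F_p}$, the pair $J_*\pa L$ is compatible.

\emph{(ii)} For every morphism $f:X\to Y$ with $X$ smooth and connected, and every compatible pair $\pa L$ of irreducible lisse sheaves on $X$, the pair $Rf_*\pa L$ is strongly compatible.

\emph{(iii)} Every pure pair is strongly compatible.

\emph{(iv)} For every morphism $f:X\to Y$ and every pure pair $\pa P$ on $X$, the pair $Rf_*\pa P$ is strongly perverse compatible.

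\emph{(v)} Every admissible pair is strongly compatible and strongly perverse compatible.
\end{thm}

\begin{proof}
Statement (i) is (P) in the first sense, so it implies (v) by Proposition \ref{P-red} and Lemma \ref{L-perv}. An irreducible mixed lisse sheaf on a smooth connected variety is pure \cite[3.4.1]{Del2}, so (v) implies (ii), of which (i) is a special case. Clearly (v) implies (iv). Also (iii) implies (i), because $J_*\pa L=\s H^{-2}J_{!*}(\pa L[2])$.

Finally assume (iv). To prove (iii) it suffices, after a local closed embedding, to consider the stalk at the origin of a pure pair $\FT(\pa P)$ on $\A^N_k$. Its cohomology groups are the $H^n_c(\A^N,\pa P)$. They are dual to the groups $H^{-n}(\A^N,D\pa P)$, which are compatible by (iv) applied to $\A^N_k\to\Spec k$.
\end{proof}

\begin{remark}
Some hypothesis on $X$ is needed in (ii). On a cubic curve with a split node, glue the two stalks of the constant sheaf on the normalization by $-1$. The resulting lisse sheaf of rank one is compatible with the constant sheaf, but it has no nonzero global section over $\F$.
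\end{remark}

\section{Coefficients of geometric origin}\label{S-geom}

We now prove Theorem \ref{TC}. The difficulty is that an irreducible sheaf of geometric origin is not known to be cut out by an algebraic correspondence.

\begin{blank}\label{motives}
Let $\DM(X)$ be the triangulated category of constructible motives on $X$ with rational coefficients. These categories are stable under the six operations. As a thick subcategory, $\DM(X)$ is generated by the Tate twists of the objects $f_*\Q$, with $f:Y\to X$ projective and $Y$ smooth \cite[\S15.2]{CD2}. The $\ell$-adic realizations commute with the six operations \cite[\S7.2]{CD1}. We call the two realizations of a motive a \emph{motivic pair}.

A complex on $X$ is \emph{of geometric origin} if, over $\F$, it lies in the thick subcategory generated by the $Rf_*\Qlb$ with $f$ as above. By the preceding facts, this class is stable under the six operations. By the decomposition theorem, a complex belongs to it exactly when each irreducible constituent of its perverse cohomology over $\F$ is a shifted direct summand of some $Rf_*\Qlb$. So the class is also stable under perverse cohomology and subquotients. It contains $\s L_\psi$ and $\Kl_r$. A pair is of geometric origin if its first member is.
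\end{blank}

\begin{lemma}\label{L-mot}
Assume \emph{(a)} of Theorem \ref{TC}. Then every motivic pair is strongly compatible and strongly perverse compatible.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{vDdB}, homological equivalence of rational cycles on smooth projective $\F$-schemes is independent of $\ell$, and so is the rank of a correspondence on each cohomology group.

Let $\varphi$ be a correspondence between smooth projective $k$-varieties $Y$ and $Z$, and let $r$ be its rank on $H^b(Y,\Q_\ell)$. We claim that the characteristic polynomial of the Frobenius $F$ on $H^b(Y,\Q_\ell)/\ker\varphi$ is rational and independent of $\ell$. We may assume $r>0$. For $t\in\Q$, consider the map
\[
w_t=\textstyle\bigwedge^r\big(\varphi\circ(1-tF)|H^b(Y,\Q_\ell)\big).
\]
It is the class of a rational cycle on $Y^r\times Z^r$ that does not depend on $\ell$: use the K\"unneth projector of \cite{KM}, and antisymmetrize or symmetrize according to the parity of $b$. We have $w_0\ne0$ and $w_t=c_\ell w_0$, where
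\[
c_\ell=\det(1-tF,H^b(Y,\Q_\ell)/\ker\varphi)\in\Q_\ell
\]
is an algebraic number. Let $\chi=\sum_{i=0}^n a_iT^i$ be its minimal polynomial over $\Q$. For every $\ell'\ne p$, the cycle $\sum a_i\,w_t^{\times i}\times w_0^{\times(n-i)}$ has $\ell'$-adic class $\chi(c_{\ell'})w_0^{\otimes n}$. This vanishes for $\ell'=\ell$, hence for all $\ell'$. So the irreducible polynomial $\chi$ has a root in $\Q_{\ell'}$ for all $\ell'\ne p$. By \v Cebotarev's theorem it is linear, which proves the claim.

Now let $M\in\DM(\Spec k)$. Its cohomology is the abutment of the weight spectral sequence \cite[Theorem 2.4.2 and \S6]{Bon}. The $E_1$-page is the realization of a bounded complex of Chow motives that does not depend on $\ell$. Different rows are pure of different weights, so the sequence degenerates at $E_2$. The $E_1$-terms and the images of the $d_1$ are images of correspondences. By the claim, the realizations of $M$ are strongly compatible. Pulling back to points, we see that all motivic pairs are strongly compatible.

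The sheaf $\s A$ is motivic: it is the complement of the constant sheaf in the direct image under the Artin--Schreier cover. So Lemma \ref{L-perv} applies.
\end{proof}

\begin{lemma}\label{L-Freyd}
Assume \emph{(a)}. Let $j:U\to\PP^2_k$ be a dense affine open subset, and let $\varphi:M_1\to M_2$ be a morphism in $\DM(U)$. Suppose that both realizations of $M_1$ and $M_2$ have lisse cohomology sheaves, and let $\pa W$ be the pair of cokernels of $\s H^0(\varphi)$. Then $j_*\pa W$ is compatible.
\end{lemma}

\begin{proof}
We use Freyd's abelian envelope, as in the construction of perverse motives \cite{IM}. Let $\s M(X)$ be the abelian category of finitely presented contravariant functors on $\DM(X)$ \cite[\S5.1]{Nee}. Cohomological functors on $\DM(X)$, triangulated functors between these categories, and natural transformations all extend to the envelopes, the extended functors being exact. In particular, $\pH^0$ of the two realizations extends to an exact functor $\rho$ from $\s M(X)$ to pairs of perverse sheaves. It commutes with \'etale pullback, and with the two direct images under affine open immersions, since these functors are $t$-exact.

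Every pair in the image of $\rho$ is weakly compatible. Indeed it is the cokernel of $\pH^0(\beta)$ for some morphism of motives $\beta$. By the long exact sequence of the cone of $\beta$, its class is an alternating sum of perverse cohomology sheaves of motivic pairs, and Lemma \ref{L-mot} applies.

The pair $\pa W[2]$ is the image under $\rho$ of the cokernel of $\varphi[2]$. Taking the image of $j_!\to Rj_*$ in $\s M(\PP^2_k)$, we see that $\pa P=j_{!*}(\pa W[2])$ lies in the image of $\rho$. Given a closed point, extend $k$ and restrict to a chart $\A^2$ centered at it, with coordinates $x_1,x_2$. Let $i_s$ be the inclusion of $\{x_s=0\}$ and $j_s$ that of its complement. For $P$ perverse, put
\[
\kappa_s(P)=\ker(j_{s!}j_s^*P\to P)=i_{s*}\pH^{-1}(i_s^*P).
\]
The first expression makes sense in $\s M(\A^2)$, so $\kappa_2\kappa_1\pa P$ is weakly compatible. Each $i_s^*$ has perverse amplitude $[-1,0]$, so $\kappa_2\kappa_1\pa P$ is the skyscraper pair $\s H^{-2}(\pa P)_0=(j_*\pa W)_0$.
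\end{proof}

\begin{prop}\label{P-geom}
Assume \emph{(a)}. Let $\pa L$ be a compatible pair of irreducible lisse sheaves of geometric origin on $\A^2_{\F_p}$. Then $J_*\pa L$ is compatible.
\end{prop}

\begin{proof}
Choose a projective morphism $f:Y\to\A^2$, with $Y$ smooth, such that every geometric constituent of $L$ is a shifted direct summand of $K=Rf_*\Qlb$ over $\F$. Let $j:U\to\PP^2$ be a dense affine open subset of $\A^2$ on which
\[
\pa V=\textstyle\bigoplus_n\s H^n\pa K
\]
is lisse, where $\pa K$ is the motivic pair of $M=f_*\Q$. We restrict everything to $U$. The pair $\pa V$ is compatible by Lemma \ref{L-mot}. Over $\F$, the sheaf $V$ is semisimple and $K$ is the sum of its shifted cohomology sheaves. Put $R=\mathrm{End}(V_\F)$, and let $S$ be the finite set of isomorphism classes of irreducible constituents of $V_\F$.

Let $k$ be a finite field, let $u\in U(k)$, and let $a:U_k\to\Spec k$ be the structure map. The motive $A=a_*\s Hom(M,M)$ acts on $M$, hence on $M_u=u^*M$, and hence on the right on $M_u^\vee$. The difference of the two actions is a morphism
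\[
\varphi:a^*(M_u^\vee\otimes A)\otimes M\to a^*M_u^\vee\otimes M.
\]
The cohomology of $A$ is $\mathrm{Ext}^*(K_\F,K_\F)$. It surjects onto $R$ because $K_\F$ is split. So the cokernel of $\varphi$ on the sum of all cohomology sheaves is $W_u=V_u^\vee\otimes_RV$. It is concentrated in degree $0$, and over $\F$ we have canonically
\[
W_u\simeq\bigoplus_{\alpha\in S}L_{\alpha,u}^\vee\otimes L_\alpha,
\]
where $L_\alpha$ represents $\alpha$. By Lemma \ref{L-Freyd}, the pair $j_*\pa W_u$ is compatible.

The Frobenius of $k$ permutes $S$; let $S_k$ be its fixed set. For $\alpha\in S_k$ we may take $L_\alpha$ to be a constituent of $V$ over $U_k$. Let $L'_\alpha$ be the matching constituent of $V'$, as in \ref{companions}. This matching preserves irreducibility over every finite extension of $k$, and it commutes with constant twists. So it identifies $S_k$ with the analogous set for $V'$. Summands outside $S_k$ contribute nothing to traces at $k$-points. Hence, for $x\in\PP^2(k)$ and all $u\in U(k)$,
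\begin{equation}\label{E-sep}
\sum_{\alpha\in S_k}\iota\Tr(\Fr_u,L_\alpha^\vee)\,
\Big(\iota\Tr(\Fr_x,j_*L_\alpha)-\Tr(\Fr_x,j_*L'_\alpha)\Big)=0.
\end{equation}

If $k$ is large, the functions $u\mapsto\Tr(\Fr_u,L_\alpha^\vee)$ on $U(k)$ are linearly independent. To see this, twist the $L_\alpha$ to weight zero and fix a complex embedding. By the trace formula and \cite[3.3.4]{Del2},
\[
|k|^{-2}\sum_{u\in U(k)}\Tr(\Fr_u,L_\alpha^\vee\otimes L_\beta)=\delta_{\alpha\beta}+O(|k|^{-1/2}),
\]
with a constant depending only on $S$. So for large $k$ every bracket in (\ref{E-sep}) vanishes.

Now decompose $\pa L|_{U_k}$ into compatible pairs of irreducible sheaves. A geometrically irreducible pair among them is a constant twist of some $(L_\alpha,L'_\alpha)$, so the traces of $\Fr_x$ on its direct images correspond under $\iota$. For any other pair, Frobenius permutes the geometric isotypic components of each member without fixed points, so both traces are zero. Since $J_*\pa L=j_*(\pa L|_U)$, the traces on $J_*L$ and $J_*L'$ correspond at all points over all large $k$. Conclude by \ref{large}.
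\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
By \ref{motives}, the constructions of pure pairs in Theorem \ref{T-restricted}, Lemma \ref{L-plane} and Propositions \ref{P-Lef} and \ref{P-red} preserve geometric origin. So if we start from pure pairs of geometric origin, Proposition \ref{P-red} uses (P) only for sheaves of geometric origin.

Thus (a) implies (c), by Proposition \ref{P-geom}, Proposition \ref{P-red} in the first sense, and Lemma \ref{L-perv}. Clearly (c) implies (b). Finally, (b) implies (a) by Proposition \ref{P-red} in the second sense, applied to the compactly supported direct image of the constant pair on a model of $X$ over a finite field.
\end{proof}

\begin{cor}\label{C-final}
Assume \emph{(a)} of Theorem \ref{TC}; by \cite{vDdB} this holds, for example, if homological and numerical equivalence coincide over $\F$ for all $\ell\ne p$.

\emph{(i)} For every $k$-variety $X$ and every $n$, the characteristic polynomials of Frobenius on $H^n(X,\Q_\ell)$ and $H^n_c(X,\Q_\ell)$ are rational and independent of $\ell$. For $X$ equidimensional, so are those on the stalks of each cohomology sheaf of its intersection complex.

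\emph{(ii)} Let $L$ be an irreducible lisse sheaf with determinant of finite order on a normal connected variety $X$. If $L$ is of geometric origin on a dense open subset, then for every $\iota$ there is a lisse $\Qlp$-sheaf on $X$ compatible with $L$.

If the conditions of Theorem \ref{T-main} hold for all $(\ell,\ell',\iota)$, then \emph{(ii)} holds without the assumption of geometric origin.
\end{cor}

\begin{proof}
(i) Apply (c) to the constant pair and to the pair of intersection complexes. Rationality follows by taking $\ell'=\ell$ and letting $\iota$ run through all automorphisms of $\Qlb$.

(ii) Let $j:U\to X$ be a smooth dense open subset on which $L$ is of geometric origin. By \cite{Laf,Del3,Dri}, the sheaf $L|_U$ is pure and has an irreducible lisse companion $L'$. By (c), the sheaf $j_*L'$ is compatible with $j_*j^*L=L$. So all its stalks have dimension equal to the rank of $L'$. As $X$ is normal, these stalks are the invariants of the local fundamental groups. These groups therefore act trivially, and $j_*L'$ is lisse. For the last assertion, use Theorem \ref{T-main} (ii) in place of (c).
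\end{proof}

\end{document}
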